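\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\F{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\hy{\hat y}

\begin{document}

\title[Cluster algebras without monoidal categorification]
{Chebyshev multiplication formulas and cluster algebras without monoidal categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cluster algebra can have a maximal green sequence, and a positive basis of its upper cluster algebra, and still admit no monoidal categorification. The example is skew-symmetrizable of rank four. The result also holds for its upper and quantum versions, and it assumes no rigidity, braiding or ground field. As a corollary of the method, the canonical bases of types $A_1^{(1)}$ and $A_2^{(2)}$ are not bases of simple objects. We also show that the triangular basis of the quantum cluster algebra of type $(b,c)$ is not positive when neither of $b,c$ divides the other, which disproves a conjecture of Lee, Li, Rupel and Zelevinsky.
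\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras \cite{FZ1} and their quantizations \cite{BZ05} grew out of the study of dual canonical bases. A central problem of the theory has always been to extend the cluster monomials to a basis with nonnegative structure constants, and to explain this positivity.

In affine rank two such bases are known explicitly. Sherman and Zelevinsky \cite{SZ} added to the cluster monomials the Chebyshev polynomials of the first kind in a single element, and called the result the canonical basis. The quantum multiplication formulas were found by Ding and Xu \cite{DX} in type $A_1^{(1)}$ and by Bai, Chen, Ding and Xu \cite{BCDX} in type $A_2^{(2)}$. In both types the Chebyshev polynomials of the second kind give the triangular basis \cite{BZ14,BCDX}. In arbitrary rank, the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK} have nonnegative structure constants for every skew-symmetrizable seed, and Davison and Mandel \cite{DM} proved the quantum analogue for skew-symmetric seeds. Less is known about skew-symmetrizable quantum seeds. Tang recently proved Laurent positivity in rank three \cite{T1}, and positivity of the rank two greedy elements under a divisibility condition \cite{T2}. Fei and Liu \cite{FL} constructed the common triangular basis for all seeds with a reddening sequence.

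A conceptual explanation of positivity was proposed by Hernandez and Leclerc \cite{HL}. A monoidal categorification realizes a cluster algebra as the Grothendieck ring of an abelian monoidal category, in such a way that the cluster monomials are classes of simple objects. The simple objects then form a basis whose structure constants are composition multiplicities. Such categories have been constructed for large families of skew-symmetric seeds by Nakajima \cite{Nak}, Kimura and Qin \cite{KQ}, Qin \cite{Qin}, and Kang, Kashiwara, Kim and Oh \cite{KKKO}. Since the theta functions remove the evident numerical obstruction, one may hope that every cluster algebra has a monoidal categorification, at least when there is a reddening sequence and after passing to the upper cluster algebra. A graded version would prove quantum Laurent positivity for these seeds.

In this paper we show that this hope fails. For $t\in\ZZ$ consider the matrix
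\begin{equation}\label{eqB}
B_t=\begin{pmatrix}0&2&-2&-3\\-2&0&2&3\\1&-1&0&3t\\1&-1&-2t&0\end{pmatrix},
\end{equation}
which has skew-symmetrizer $\mathrm{diag}(1,1,2,3)$. The matrix $B_0$ has a maximal green sequence. By our main result, Theorem \ref{main}, \emph{the cluster algebra of $B_0$ with principal coefficients has no monoidal categorification, and neither has its upper cluster algebra or any of their quantizations}. For $t\ne0$ the conclusion holds for all geometric coefficients, including trivial ones. It also holds for every full rank seed which contains some $B_t$ after mutation. We ask only that the category has finite length and an exact tensor product.

The proof has two parts. In Section 3 we show that the third and fourth vertices force the second and third Chebyshev polynomials of the first kind, attached to the first two vertices, into every positive basis. All the other Chebyshev polynomials of the first kind then follow. In Section 4 we show that their multiplication formulas cannot be realized by composition series. This argument also shows that the canonical bases of \cite{SZ,DX,BCDX} are not bases of simple objects. In Section 5 we give a short counterexample to the conjectured positivity of rank two triangular bases \cite{LLRZ}.

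Some ingredients have precedents. Up to one mutation and relabeling, $B_0$ is one of the matrices without a global unfolding given by Labardini-Fragoso and Zelevinsky \cite{LZ}. The identities in Lemma \ref{lemarm} are of the kind called imaginary exchange relations by Reading and Stella \cite{RS}; we verify them directly. Comparing products in order to constrain an unknown positive basis is a method used for skein algebras by L\^e, Thurston and Yu \cite{LTY}. Our results do not decide quantum Laurent positivity for all skew-symmetrizable seeds. They show that it cannot be proved by categorifying each of these algebras.

\section{Preliminaries}

We follow \cite{FZ4} for cluster algebras and \cite{BZ05} for quantum cluster algebras, and we write $[a]_+=\max(a,0)$. Let $\widetilde B=(b_{ij})$ be an $m\times n$ integer matrix with skew-symmetrizable principal part. Put $\F=\QQ(x_1,\dots,x_m)$ and $\hy_k=\prod_i x_i^{b_{ik}}$. A \emph{cluster monomial} is a monomial with nonnegative exponents in an extended cluster. The cluster monomials generate the cluster algebra $\A$. The upper cluster algebra $\U$ is the intersection of the Laurent polynomial rings of all extended clusters, so the frozen variables are invertible in $\U$. If $\widetilde B$ belongs to a compatible pair, then $\A_q\subseteq\U_q$ denote the corresponding algebras over $\ZZ[q^{\pm\frac12}]$.

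Let $J$ be a set of mutable indices. By \cite[Corollary 6.3]{FZ4}, a cluster variable obtained by mutations in $J$ equals $x^gF(\hy_j:j\in J)$ times a Laurent monomial in the $x_i$ with $i\notin J$. The vector $g\in\ZZ^J$ and the polynomial $F$ are computed from the $J\times J$ submatrix, starting from $F_j=1$ and $g_j=c_j=e_j$. If $c_k\ge0$, then mutation at $k$ acts by
\begin{equation}\label{eqrec}
\begin{gathered}
F_kF_k'=y^{c_k}\prod_{i\in J}F_i^{[b_{ik}]_+}+\prod_{i\in J}F_i^{[-b_{ik}]_+},\qquad
g_k'=-g_k+\sum_{i\in J}[-b_{ik}]_+g_i,\\
c_k'=-c_k,\qquad c_j'=c_j+[b_{kj}]_+c_k\quad(j\ne k),
\end{gathered}
\end{equation}
where the $b_{ij}$ are the entries of the current matrix.

Throughout, $\CC$ denotes an essentially small abelian monoidal category whose objects have finite length and whose tensor product is exact in each variable.

Let $R$ be a ring with $\A\subseteq R\subseteq\F$. A \emph{positive basis} of $R$ is a $\ZZ$-basis which contains the cluster monomials and has structure constants in $\NN$. A \emph{monoidal categorification} of $R$ is a category $\CC$ with a ring isomorphism $K_0(\CC)\to R$ under which every cluster monomial is the class of a simple object. This asks less than the definition in \cite{HL}. The simple objects give a positive basis of $R$.

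Similarly, let $R_q$ be an algebra with $\A_q\subseteq R_q\subseteq\U_q$. A \emph{positive basis} of $R_q$ is a $\ZZ[q^{\pm\frac12}]$-basis which contains the quantum cluster monomials and has structure constants in $\NN[q^{\pm\frac12}]$. A \emph{monoidal categorification} of $R_q$ is a category $\CC$ with a ring homomorphism $K_0(\CC)\to R_q$ such that the images of the simple objects are, up to powers of $q^{\frac12}$, exactly the elements of a positive basis. This includes the graded categorifications of \cite{KKKO}.

From now on we assume that the indices $1,2$ are mutable and that $b_{12}=-b_{21}=2$. Let $\PP$ be the group of Laurent monomials in $x_3,\dots,x_m$, and let $\PP_+$ be the submonoid of ordinary monomials. A statement holds for \emph{large} $\mu\in\PP$ if it holds on some set $\mu_0\PP_+$. Write
$$
\hy_1=\alpha x_2^{-2},\qquad \hy_2=\beta x_1^{2},\qquad \pi=\alpha\beta,\qquad z=\frac{x_2^2+\alpha+\pi x_1^2}{x_1x_2},
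$$
where $\alpha,\beta\in\PP$. Define $u_k$ for $k\in\ZZ$ and $T_r$ for $r\geq0$ by
\begin{align*}
&u_1=x_1,&&u_2=x_2,&&u_{k+1}=zu_k-\pi u_{k-1},\\
&T_0=2,&&T_1=z,&&T_{r+1}=zT_r-\pi T_{r-1}.
\end{align*}
The next lemma is the form with coefficients of the formulas in \cite{SZ}.

\begin{lemma}\label{lemkron}
Up to factors in $\PP$, the pairs $\{u_k,u_{k+1}\}$ are the clusters obtained by mutations in $\{1,2\}$. For $k\in\ZZ$ and $r\ge s\ge0$ we have
\begin{align}
u_{k-1}u_{k+1}&=u_k^2+\alpha\pi^{k-2},\label{eqex}\\
u_kT_r&=u_{k+r}+\pi^ru_{k-r},\label{equT}\\
T_rT_s&=T_{r+s}+\pi^sT_{r-s}.\label{eqTT}
\end{align}
\end{lemma}
\begin{proof}
By the recurrence, $u_{k-1}u_{k+1}-u_k^2$ is multiplied by $\pi$ when $k$ increases by one. It equals $\alpha$ for $k=2$, which gives (\ref{eqex}). The formulas (\ref{equT}) and (\ref{eqTT}) follow by induction on $r$ and on $s$, respectively.

For the first assertion we use induction in both directions from $k=1$, with the additional claim that the $\hy$-variables at $u_k$ and $u_{k+1}$ are $\alpha\pi^{k-1}u_{k+1}^{-2}$ and $\alpha^{-1}\pi^{2-k}u_k^2$. By (\ref{eqex}), the two exchange relations of this seed produce $\PP$-multiples of $u_{k+2}$ and $u_{k-1}$. The mutation rule $\hy_i'=\hy_i^{-1}$, $\hy_j'=\hy_j\hy_i^{[b_{ij}]_+}(1+\hy_i)^{-b_{ij}}$ and (\ref{eqex}) then give the claim for $k\pm1$.
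\end{proof}

The \emph{canonical basis} attached to the indices $1,2$ is
$$
\B=\{\mu u_k^au_{k+1}^{a'}\mid \mu\in\PP,\ k\in\ZZ,\ a,a'\ge0\}\cup\{\mu T_r\mid\mu\in\PP,\ r\ge1\}.
$$
The \emph{type} of an element of $\B$ is its class modulo $\PP$. Distinct elements of the form $u_k^au_{k+1}^{a'}$ or $T_r$ have distinct denominator vectors in $x_1,x_2$ \cite{SZ}, so they have distinct types. We read $T_0$ as $1+1$. Then the right hand sides in Lemma \ref{lemkron} are sums of elements of $\B$.

The following notion lets us treat the classical and quantum cases together. For $\cP\subseteq\F\setminus\{0\}$, let $\NN\cP$ be the set of finite sums of elements of $\cP$. We call $\cP$ a \emph{positive system} if it has the following properties.
\begin{enumerate}
\item[(P1)] $\cP$ contains the cluster monomials, and $\NN\cP$ is closed under multiplication.
\item[(P2)] If $b_1+\dots+b_r=p_1+\dots+p_s$ with $b_i\in\B\cap\cP$ and $p_j\in\cP$, then the two lists agree up to order.
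\item[(P3)] Let $b\in\B$, and let $f,f'$ be sums of elements of $\B\cap\cP$ with no common term. If $b+f$ and $b+f'$ lie in $\NN\cP$, then so does $b$.
\end{enumerate}

\begin{lemma}\label{lemsys}
A positive basis of $R$ is a positive system. So is the specialization at $q^{\frac12}=1$ of a positive basis of $R_q$.
\end{lemma}
\begin{proof}
For a positive basis $\cP$ of $R$, the properties (P1) and (P2) are clear. In (P3), a basis element which has a negative coefficient in $b$ must be a term of both $f$ and $f'$, so there is none.

Now let $\cP_q$ be a positive basis of $R_q$ with specialization $\cP$. Freezing all indices except $1,2$ gives a skew-symmetric acyclic quantum seed. We use the following facts about its quantum upper cluster algebra. It has a basis $\{b_q\mid b\in\B\}$ of quantum theta functions, and $b_q$ specializes to $b$. Moreover, an element whose Laurent coefficients lie in $\NN[q^{\pm\frac12}]$ in all clusters of this rank two pattern is an $\NN[q^{\pm\frac12}]$-combination of the $b_q$. These facts are a case of \cite[Theorem 1.1]{DM}, because the classical theta basis is $\B$ \cite{CGM} and the cluster chambers are dense \cite{Man}. See also \cite{DX}.

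Fix $p_q\in\cP_q$ and a cluster. The product of $p_q$ with a suitable monomial of this cluster is a combination of monomials of the cluster with nonnegative exponents. Since $\cP_q$ is a positive basis, the Laurent coefficients of $p_q$ lie in $\NN[q^{\pm\frac12}]$. In particular $0\notin\cP$, and (P1) follows. It also follows that an $\NN[q^{\pm\frac12}]$-combination of $\cP_q$ which specializes to $\sum b_i$, with $b_i\in\B$, has the form $\sum q^{a_i/2}(b_i)_q$. Thus for $b\in\B\cap\cP$ the element $b_q$ lies in $\cP_q$ up to a power of $q^{\frac12}$.

To prove (P2), lift the $p_j$ to $\cP_q$ and compare coefficients in $\cP_q$. To prove (P3), lift $b+f$ and $b+f'$ in the same way. If an element of $\cP_q$ has a coefficient outside $\NN[q^{\pm\frac12}]$ in $b_q$, then it specializes to a term of both $f$ and $f'$, which is impossible.
\end{proof}

\section{Multiplication formulas and positive bases}

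In this section we show that, for the matrices (\ref{eqB}), every positive basis contains monomial multiples of all the $T_r$. We begin with two multiplication formulas in affine rank three.

\begin{lemma}\label{lemarm}
Let $N\in\{2,3\}$, and let $w$ be a mutable index with
$$
b_{1w}=-N,\qquad b_{2w}=N,\qquad b_{w1}=1,\qquad b_{w2}=-1.
$$
Define $\rho\in\PP$ by $\hy_w=\rho\,(x_2/x_1)^N$. Then there are a cluster variable $x^*$ and $\nu\in\PP$ such that
$$
x_wx^*=\nu\,(1+\rho T_N+\rho^2\pi^N).
$$
\end{lemma}
\begin{proof}
We have $z=(x_2/x_1)(1+\hy_1+\hy_1\hy_2)$ and $\pi=(x_2/x_1)^2\hy_1\hy_2$. Hence $T_N=(x_2/x_1)^NG_N(\hy_1,\hy_2)$, where
\begin{align*}
G_2&=1+2y_1+y_1^2(1+y_2)^2,\\
G_3&=1+3y_1+3y_1^2(1+y_2)+y_1^3(1+y_2)^3.
\end{align*}
Take $J=\{1,2,w\}$ and write $y=y_w$. It suffices to find a cluster variable with
\begin{equation}\label{eqF}
g=-e_w,\qquad F=1+G_N\,y+(y_1y_2)^Ny^2.
\end{equation}
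We apply (\ref{eqrec}) repeatedly. Each line below gives the mutated index $k$, the current column $k$, the current vector $c_k$, and the resulting $g_k'$ and $F_k'$. Coordinates are ordered as $1,2,w$.

For $N=2$ we obtain
$$
\begin{array}{c|c|c|c|l}
k&\text{column}&c_k&g_k'&F_k'\\\hline
w&(-2,2,0)&(0,0,1)&(2,0,-1)&1+y\\
1&(0,0,-1)&(1,0,1)&(1,0,-1)&1+(1+y_1)y\\
2&(0,0,1)&(0,1,0)&(0,-1,0)&1+y_2+y_2y\\
w&(-2,2,0)&(2,0,1)&(0,0,-1)&F
\end{array}
$$
where
$$
(1+y)F=y_1^2y(1+y_2+y_2y)^2+\big(1+(1+y_1)y\big)^2.
$$
For $N=3$ put $H=(1+y_1)^2+y_1^2y_2$. We obtain
$$
\begin{array}{c|c|c|c|l}
k&\text{column}&c_k&g_k'&F_k'\\\hline
w&(-3,3,0)&(0,0,1)&(3,0,-1)&1+y\\
1&(0,1,-1)&(1,0,1)&(2,0,-1)&1+(1+y_1)y\\
w&(-3,0,0)&(3,0,2)&(3,0,-2)&1+(2+3y_1)y+(1+y_1)^3y^2\\
2&(1,0,0)&(0,1,0)&(0,-1,0)&1+y_2+y_2(1+y_1)y\\
1&(0,1,-1)&(2,0,1)&(1,0,-1)&1+Hy\\
w&(-3,3,0)&(3,0,1)&(0,0,-1)&F
\end{array}
$$
where
$$
\big(1+(2+3y_1)y+(1+y_1)^3y^2\big)F=y_1^3y\big(1+y_2+y_2(1+y_1)y\big)^3+(1+Hy)^3.
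$$
In both cases the polynomial $F$ has degree two in $y$, constant term $1$ and leading coefficient $(y_1y_2)^N$. Its coefficient of $y$ is
$$
y_1^2(1+y_2)^2+2(1+y_1)-1=G_2\quad\text{or}\quad y_1^3(1+y_2)^3+3H-2-3y_1=G_3,
$$
respectively. This proves (\ref{eqF}).
\end{proof}

Fix a positive system $\cP$. We call $f\in\F$ \emph{effective} if $\mu f\in\NN\cP$ for some $\mu\in\PP$, and hence for all large $\mu$. Products of effective elements are effective. We call $b\in\B$ \emph{stable} if $\mu b\in\cP$ for all large $\mu$. The elements $u_k^au_{k+1}^{a'}$ are stable by Lemma \ref{lemkron}.

\begin{lemma}\label{lemstable}
Let $r\geq1$.
\begin{enumerate}
\item If $T_r$ is effective, then it is stable.
\item Let $f,f'$ be sums of stable elements of $\B$ with no common term. If $T_r+f$ and $T_r+f'$ are effective, then $T_r$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $\mu$ write $\mu T_r=p_1+\dots+p_s$ with $p_j\in\cP$. For any $k\in\ZZ$ and large $\nu\in\PP$, the formula (\ref{equT}) gives
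$$
\sum_{j=1}^s\nu u_kp_j=\nu\mu u_{k+r}+\nu\mu\pi^ru_{k-r}.
$$
Each term on the left is a nonzero element of $\NN\cP$, and both terms on the right lie in $\B\cap\cP$. By (P2) we have $s\le2$. If $s=2$, then (P2) also shows that $\mu u_{k+r}/u_k\in\{p_1,p_2\}$ for every $k$. But these ratios are pairwise distinct, since at $x_1=\dots=x_m=1$ the sequence $(u_k)$ is positive and strictly log-convex by (\ref{eqex}). Hence $s=1$.

(2) After multiplication by a large $\mu$, the property (P3) shows that $T_r$ is effective. Now apply (1).
\end{proof}

\begin{proposition}\label{propall}
The element $T_1$ is stable. If $T_2$ and $T_3$ are effective, then all elements of $\B$ are stable.
\end{proposition}
\begin{proof}
The recurrence for $u_k$ and (\ref{eqex}) give
$$
u_1u_4=\alpha T_1+u_2u_3,\qquad \pi u_0u_3=\alpha T_1+\pi u_1u_2.
$$
So $T_1$ is stable by Lemma \ref{lemstable}(2). If $T_2$ and $T_3$ are effective, they are stable by Lemma \ref{lemstable}(1). For $r\ge4$ we have
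$$
T_{r-1}T_1=T_r+\pi T_{r-2},\qquad T_{r-2}T_2=T_r+\pi^2T_{r-4},
$$
and $T_r$ is stable by induction and Lemma \ref{lemstable}(2).
\end{proof}

We consider the following condition on $\widetilde B$.
\begin{enumerate}
\item[$(*)$] The indices $1,2,3,4$ are mutable, the submatrix on them is $B_t$ for some $t\in\ZZ$, and the sum of the first three columns of $\widetilde B$ is nonzero.
\end{enumerate}
The last requirement is automatic if $\widetilde B$ has rank $n$. It is also automatic if $t\neq0$, because the fourth entry of this sum is $-2t$.

\begin{theorem}\label{thmforce}
If $(*)$ holds, then all elements of $\B$ are stable for every positive system.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemarm} with $w=3$ and $N=2$. It shows that $T_2+\rho^{-1}+\rho\pi^2$ is effective. So is $T_1^2=T_2+\pi+\pi$. The additional terms in these two expressions overlap only if $\rho\pi=1$. But $\rho\pi=\hy_1\hy_2\hy_3\neq1$ by $(*)$. Hence $T_2$ is stable by Lemma \ref{lemstable}(2).

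Next apply Lemma \ref{lemarm} with $w=4$ and $N=3$. With the new value of $\rho$, the element $T_3+\rho^{-1}+\rho\pi^3$ is effective. So is $T_2T_1=T_3+\pi T_1$. Hence $T_3$ is stable, and Proposition \ref{propall} completes the proof.
\end{proof}

\section{Monoidal categorifications}

We now show that the formulas of Lemma \ref{lemkron} cannot describe composition factors. We use one elementary fact about abelian categories.

\begin{lemma}\label{lemsub}
Let $A$ be a subobject of an object $P$ of finite length, and let $Q$ be a subquotient of $P$ with exactly two composition factors $S$ and $S'$. If $S$ does not occur in $P/A$ and $S'$ does not occur in $A$, then $Q$ has a subobject isomorphic to $S$.
\end{lemma}
\begin{proof}
Write $Q=P_2/P_1$, and let $Q'$ be the image of $A\cap P_2$ in $Q$. Then $Q'$ is a subquotient of $A$, and $Q/Q'$ is a subquotient of $P/A$. Thus $S'$ does not occur in $Q'$ and $S$ does not occur in $Q/Q'$. It follows that $Q'\cong S$.
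\end{proof}

\begin{theorem}\label{thmobs}
Let $\chi:K_0(\CC)\to\F$ be a ring homomorphism whose values on the simple objects form a positive system $\cP$. Then $T_2$ and $T_3$ are not both effective.
\end{theorem}
\begin{proof}
Suppose that they are. By Proposition \ref{propall}, all elements of $\B$ are stable. If $S$ is simple and $\chi(S)\in\B$, then the type of $S$ means the type of $\chi(S)$.

For a large $\mu\in\PP_+$, choose simple objects $U'$, $U$, $Z$, $Z_3$, $W$ on which $\chi$ takes the values
$$
\mu u_0,\quad\mu u_2,\quad\mu T_1,\quad\mu T_3,\quad\mu T_5,
$$
and put $Z_1=Z$. We shall form finitely many objects from these by taking tensor products and composition factors. Whenever we list the composition factors of such an object, Lemma \ref{lemkron} expresses its value under $\chi$ as $\mu^e\sum b_i$, where $e\ge1$ and the $b_i$ lie in a finite subset of $\B$ independent of $\mu$. We take $\mu$ so large that all these $\mu^eb_i$ lie in $\cP$. By (P2), the types of the composition factors can then be read from (\ref{eqex}), (\ref{equT}) and (\ref{eqTT}). We suppress the associativity isomorphisms.

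The object $U'\otimes U$ has two composition factors, of types $u_1^2$ and $1$. The second is a subobject or a quotient. Reversing all arrows of $\CC$ preserves the hypotheses, so we may assume that there is a simple subobject
$$
I\subseteq U'\otimes U\quad\text{of type }1.
$$

(1) We first construct a simple object $V$ of type $T_4$ together with simple subobjects
\begin{equation}\label{eqsubs}
A_2\subseteq U\otimes V\ \text{ of type }u_6,\qquad C_2\subseteq V\otimes W\ \text{ of type }T_1.
\end{equation}
Choose simple subobjects $A_0\subseteq U\otimes Z$ and $C_0\subseteq Z\otimes W$. Their types are $u_{2+\epsilon}$ and $T_{5-\eta}$ for some $\epsilon,\eta\in\{1,-1\}$. The corresponding quotients are simple of types $u_{2-\epsilon}$ and $T_{5+\eta}$. Both $T_1T_1$ and $T_1T_3$ have a term of type $T_2$. We can therefore choose composition factors
$$
V_1\ \text{ of }\ Z\otimes Z_{2-\epsilon},\qquad V_2\ \text{ of }\ Z_{2-\eta}\otimes Z,
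$$
both of type $T_2$. Let $V$ be the composition factor of type $T_4$ of $V_1\otimes V_2$.

We apply Lemma \ref{lemsub} four times, according to the following table.
$$
\begin{array}{c|c|c|c|c}
P&A&\text{types in }A&\text{types in }P/A&Q\\\hline
U\otimes Z\otimes Z_{2-\epsilon}&A_0\otimes Z_{2-\epsilon}&u_4,\ u_{2\epsilon}&u_0,\ u_{4-2\epsilon}&U\otimes V_1\\
U\otimes V_1\otimes V_2&A_1\otimes V_2&u_6,\ u_2&u_{-2},\ u_2&U\otimes V\\
Z_{2-\eta}\otimes Z\otimes W&Z_{2-\eta}\otimes C_0&T_3,\ T_{7-2\eta}&T_7,\ T_{3+2\eta}&V_2\otimes W\\
V_1\otimes V_2\otimes W&V_1\otimes C_1&T_1,\ T_5&T_9,\ T_5&V\otimes W
\end{array}
$$
In each line $Q$ is a subquotient of $P$, by exactness of the tensor product. It has two composition factors, whose types are the first type listed for $A$ and the first type listed for $P/A$. Neither of these two types occurs in the other list, so the lemma applies. The first line yields a simple subobject $A_1\subseteq U\otimes V_1$ of type $u_4$. The second line uses $A_1$ and yields $A_2$. The third line yields a simple subobject $C_1\subseteq V_2\otimes W$ of type $T_3$. The fourth line uses $C_1$ and yields $C_2$. This proves (\ref{eqsubs}).

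(2) Consider $U'\otimes U\otimes V$. Its subobject $I\otimes V$ is simple of type $T_4$. Its quotient by $U'\otimes A_2$ is the tensor product of simple objects of types $u_0$ and $u_{-2}$. By (\ref{eqex}), this quotient has composition factors of types $u_{-1}^2$ and $1$. So the map from $I\otimes V$ to the quotient is zero, that is,
\begin{equation}\label{eqincl}
I\otimes V\subseteq U'\otimes A_2.
\end{equation}

(3) Inside $U\otimes V\otimes W$ put
$$
D=(A_2\otimes W)\cap(U\otimes C_2).
$$
The composition factors of $A_2\otimes W$ have types $u_{11}$ and $u_1$. Those of $U\otimes C_2$ have types $u_3$ and $u_1$. Hence $D$ is zero or simple of type $u_1$, and $U'\otimes D$ is zero or simple of type $u_0u_1$.

The exact functor $U'\otimes-$ preserves intersections. By (\ref{eqincl}), inside $U'\otimes U\otimes V\otimes W$ we have
$$
I\otimes C_2\subseteq(U'\otimes A_2\otimes W)\cap(U'\otimes U\otimes C_2)=U'\otimes D.
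$$
But $I\otimes C_2$ is simple of type $T_1$. This is a contradiction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Suppose that the extended exchange matrix of some seed of $\A$ satisfies $(*)$.
\begin{enumerate}
\item No ring $R$ with $\A\subseteq R\subseteq\F$ has a monoidal categorification.
\item For any compatible quantization, no algebra $R_q$ with $\A_q\subseteq R_q\subseteq\U_q$ has a monoidal categorification.
\end{enumerate}
\end{theorem}
\begin{proof}
Take this seed as the initial seed. A monoidal categorification gives a ring homomorphism $\chi:K_0(\CC)\to\F$, where in case (2) we specialize at $q^{\frac12}=1$. By Lemma \ref{lemsys}, its values on the simple objects form a positive system. The elements $T_2$ and $T_3$ are effective by Theorem \ref{thmforce}, contrary to Theorem \ref{thmobs}.
\end{proof}

\begin{corollary}
The matrix $B_0$ has a maximal green sequence. With principal coefficients, its upper cluster algebra $\U$ has a positive basis, but none of $\A$, $\U$, $\A_q$ and $\U_q$ has a monoidal categorification.
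\end{corollary}
\begin{proof}
Mutate at $3,1,2,3,4,2,4,1,2,4$, in this order. The table gives row $k$ of the current matrix and the current vector $c_k$ at each step. The left half is read first.
$$
\begin{array}{c|c|c||c|c|c}
k&\text{row}&c_k&k&\text{row}&c_k\\\hline
3&(1,-1,0,0)&e_3&2&(-1,0,-2,3)&2e_2+e_4\\
1&(0,0,2,-3)&e_1+e_3&4&(0,1,-2,0)&3e_2+2e_4\\
2&(0,0,-2,3)&e_2&1&(0,-1,2,0)&e_1\\
3&(1,-1,0,0)&2e_1+e_3&2&(-1,0,-2,3)&e_2+e_4\\
4&(-1,1,0,0)&3e_2+e_4&4&(-1,1,0,0)&e_4
\end{array}
$$
All the mutated $c$-vectors are nonnegative, and by (\ref{eqrec}) the final ones are $-e_1,\dots,-e_4$. So this is a maximal green sequence. By \cite[Theorem 0.3 and Proposition 0.14]{GHKK}, the theta functions then form a positive basis of the upper cluster algebra with principal coefficients. The extended matrix has full rank, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The following analogy motivated the example and is not used in the proofs. The polynomial $T_\ell$ is the character of the Frobenius twist of the standard module of quantum $\mathfrak{sl}_2$, when the square of the quantum parameter has order $\ell$. The third vertex asks for $\ell=2$, while the fourth asks for $\ell=3$.
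\end{remark}

The same argument applies to the bases studied in \cite{SZ,DX,BCDX}.

\begin{corollary}
The canonical basis of the coefficient-free cluster algebra of type $A_1^{(1)}$ or $A_2^{(2)}$, classical or quantum, is not the basis of simple objects of any monoidal categorification.
\end{corollary}
\begin{proof}
Type $A_1^{(1)}$ is a case of Theorem \ref{thmobs}. For type $A_2^{(2)}$ we use the notation of \cite{BCDX} and specialize at $q^{\frac12}=1$. The canonical basis stays linearly independent \cite{SZ}, so the types of composition factors can be read from expansions in it. Put $u_k=X_{2k}$, $\pi=1$, and $T_r=F_r(X_\delta)$ for $r\geq1$. Then (\ref{eqTT}) holds. By \cite[Theorem 3.3]{BCDX}, we also have (\ref{equT}) and
$$
u_1u_2=X_3+1,\qquad u_1u_{-2}=X_{-1}+T_2+3.
$$
Repeat the proof of Theorem \ref{thmobs} with $U'$ of type $u_1$. The first identity provides $I$, and part (1) is unchanged. The second identity gives (\ref{eqincl}). In part (3) the object $U'\otimes D$ is zero or simple of type $u_1^2$, and we reach the same contradiction.
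\end{proof}

\section{Triangular bases}

In the known skew-symmetric categorifications, the simple objects correspond to the triangular basis \cite{KQ,Qin}. This basis is also well behaved in type $A_2^{(2)}$ \cite{BCDX}. Lee, Li, Rupel and Zelevinsky conjectured that in every rank two quantum cluster algebra it has nonnegative structure constants, and that it is the largest of their strongly positive bases \cite[Section 5]{LLRZ}. We show that this fails.

We use the conventions of \cite{BZ14,LLRZ}, where $v=q^{-\frac12}$. Let $b,c$ be positive integers. Put $X_2X_1=v^2X_1X_2$ and $X^{(a_1,a_2)}=v^{a_1a_2}X_1^{a_1}X_2^{a_2}$. The bar-involution inverts $v$ and fixes every $X^{(a_1,a_2)}$. The quantum cluster algebra $\A_q(b,c)$ contains the cluster variables
$$
X_3=X^{(-1,0)}+X^{(-1,c)},\qquad X_0=X^{(0,-1)}+X^{(b,-1)},
$$
and has the basis of standard monomials
$$
M[a_1,a_2]=v^{a_1a_2}X_3^{[a_1]_+}X_1^{[-a_1]_+}X_2^{[-a_2]_+}X_0^{[a_2]_+}.
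$$
The triangular basis element $C[a_1,a_2]$ is the unique bar-invariant element which differs from $M[a_1,a_2]$ by a $v\ZZ[v]$-combination of standard monomials. The triangular basis contains all quantum cluster monomials \cite{BZ14}.

\begin{theorem}
If $b\nmid c$ and $c\nmid b$, then the triangular basis of $\A_q(b,c)$ has a structure constant outside $\NN[v^{\pm1}]$. In particular, it is not the basis of simple objects of a monoidal categorification.
\end{theorem}
\begin{proof}
Put $d=\gcd(b,c)$, $b=db'$ and $c=dc'$. Then $b',c'\ge2$ are coprime. The quantum binomial formula, with bar-invariant binomial coefficients, gives
$$
M[b,c']=v^{bc'}X_3^bX_0^{c'}=\sum_{i=0}^{c'}\sum_{j=0}^{b}f_{ij}X^{(bi-b,\,cj-c')},\qquad
f_{ij}=v^{bcij}\begin{bmatrix}c'\\i\end{bmatrix}_{v^b}\begin{bmatrix}b\\j\end{bmatrix}_{v^c}.
$$
If $ij=0$, then $f_{ij}$ is bar-invariant. If $i,j\ge1$, then $X^{(bi-b,\,cj-c')}$ has nonnegative exponents, so it is both a standard monomial and an element of the triangular basis. Let $f_{ij}^+$ be the unique element of $v\ZZ[v]$ for which $f_{ij}-f_{ij}^+$ is bar-invariant. By the characterization of the triangular basis,
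$$
v^{bc'}X_3^bX_0^{c'}=C[b,c']+\sum_{i,j\ge1}f_{ij}^+X^{(bi-b,\,cj-c')}.
$$
Since $X_3^b$ and $X_0^{c'}$ are basis elements, $f_{11}^+$ is a structure constant up to a power of $v$.

Put $h=d(b'c'-b'-c')>0$. Then
$$
f_{11}=v^{-h}\sum_{k=0}^{c'-1}\sum_{l=0}^{b-1}v^{2(bk+cl)}.
$$
The coefficient of $v^{-h}$ is $1$. A term $v^h$ would give $b'(k+1)+c'(l+1)=b'c'$. This is impossible, since it forces $c'\mid k+1$ and $b'\mid l+1$. Hence the coefficient of $v^h$ in $f_{11}^+$ is $-1$.
\end{proof}

For example, when $(b,c)=(2,3)$, the coefficient of the basis element $1$ in $v^6X_3^2X_0^3$ is $v^{13}+v^9+v^7+v^5+v^3-v$.

\end{document}
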